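\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[The dimension bound for double rotations]{A short proof of the dimension bound for double rotations of infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artigiani, Fougeron, Hubert and Skripchenko showed that double rotations of infinite type do not have full Hausdorff dimension in their three-dimensional parameter space.
We give an elementary and self-contained proof, which also yields the explicit bound $3-\frac1{24}$.
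\end{abstract}

\maketitle

\section{Introduction}

Identify $I=[0,1)$ with the circle $\RR/\ZZ$.
The \emph{double rotation} with parameter $\theta=(\alpha,\beta,c)\in\RR^2\times[0,1]$ is the map $T=T_\theta\colon I\to I$ given by
\[
	Ty=
	\begin{cases}
		y+\alpha \pmod 1 & \text{for } 0\le y<c,\\
		y+\beta \pmod 1 & \text{for } c\le y<1.
	\end{cases}
\]
We say that $T$ is of \emph{finite type} if the sequence $I\supset TI\supset T^2I\supset\cdots$ is eventually constant, and of \emph{infinite type} otherwise.
In particular, $T$ is of infinite type whenever the closure of its attractor $\bigcap_nT^nI$ is a Cantor set.
Let $X$ be the set of parameters of infinite type.
Our goal is the following

\begin{theorem}\label{main}
	The Hausdorff dimension of $X$ is at most $3-\frac1{24}$.
\end{theorem}

The inequality $\dim_HX<3$ is the main theorem of M.~Artigiani, C.~Fougeron, P.~Hubert and A.~Skripchenko~\cite{AFHS}.
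They construct two inductions of Rauzy type, encode one of them by a simplicial system, verify that this system is quickly escaping, and conclude by the thermodynamic formalism of~\cite{F}.

We go back instead to the original induction of Suzuki, Ito and Aihara~\cite{SIA}, which up to symmetry consists of one move and one stopping rule.
It covers $X$ by successive generations of convex polyhedra with rational vertices.
If such a polyhedron has volume $V$, and $N$ is the largest denominator of its vertices, we give it the weight $VN^{1/6}$.
The key observation is that \emph{the total weight does not increase from one generation to the next}: the volume removed by the stopping rule pays for the growth of the denominators.
This holds at every step and for every shape of the polyhedron, so no distortion estimate, acceleration or invariant measure is needed.
Theorem~\ref{main} then follows by counting cubes.

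\begin{remark}
	The paper~\cite{AFHS} also contains a theorem on unique ergodicity, which is not discussed here.
\end{remark}

\section{Historical remarks}

None of the results quoted in this section is assumed in the proof.

\subsection{Interval translation mappings}
Double rotations belong to the class of piecewise translations of an interval, studied by Boshernitzan and Kornfeld~\cite{BK} under the name of interval translation mappings (ITMs).
These authors found an ITM of infinite type and conjectured that such maps form a Lebesgue null set.
Volk~\cite{Volk} settled the case of three intervals by reducing it to double rotations.
For any number of intervals, a topological version of the conjecture is due to Drach, Staresinic and van Strien~\cite{DSS}.

\subsection{Results for double rotations}
Suzuki, Ito and Aihara~\cite{SIA} discovered that a double rotation either reduces to a rotation or has a first return map which is again a double rotation.
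This procedure is called the \emph{SIA induction}.
Section~\ref{sec:induction} derives the form of it that we need, and we claim no novelty for that section.
Bruin and Clack~\cite{BC} used the induction to prove that $X$ has measure zero.
They also place its dimension strictly between $2$ and $3$; their bounds are described in~\cite{AFHS} as numerical.
For the two-parameter subfamily of Bruin and Troubetzkoy, the dimension lies in $[3/2,2)$ by~\cite{ArHS}, where the upper bound again rests on~\cite{F}.

\subsection{Other results}
Two of our tools are classical in the study of interval exchanges.
The expression of volumes through denominators goes back to Veech~\cite{Veech}, and the idea of playing volume against the growth of denominators to Kerckhoff~\cite{K}.
Avila, Hubert and Skripchenko~\cite{AvHS} used estimates of this kind to show that the Rauzy gasket has dimension less than $2$.
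The work closest in spirit to ours is the elementary bound of Pollicott and Sewell~\cite{PS} for that gasket.
As we do below, they cover each thin cell by many small sets and bound a weighted sum over a generation.
They control their sum by a renewal theorem and a numerical computation; here this role is played by Lemma~\ref{weight}.

\section{The SIA induction}\label{sec:induction}

Consider the two involutions
\[
	\tau(\alpha,\beta,c)=(1-\alpha,1-\beta,c),\qquad
	\iota(\alpha,\beta,c)=(1-\beta,1-\alpha,1-c).
\]
Let $\Gamma$ be the group generated by $\tau$ and the integer translations of $(\alpha,\beta)$.

\begin{lemma}\label{symmetry}
	The set $X$ is invariant under $\Gamma$ and $\iota$.
\end{lemma}

\begin{proof}
	Integer translations do not change $T_\theta$.
	Away from the points $0$ and $c$, the reflections $y\mapsto c-y$ and $y\mapsto-y$ of the circle conjugate $T_\theta$ to $T_{\tau\theta}$ and $T_{\iota\theta}$, respectively.
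	So the measure of $T^nI$ is the same for the three maps.
	The sets $T^nI$ are nested finite unions of intervals of the form $[a,b)$, hence they stabilize exactly when their measures do.
\end{proof}

Let $B=\{(\alpha,\beta):0\le\beta\le\alpha\le1\}$ and consider the prism $\Pi=B\times[0,1]$.
The prisms $\gamma\Pi$, $\gamma\in\Gamma$, tile the parameter space.
Their bases are the triangles into which the lines $\alpha\in\ZZ$, $\beta\in\ZZ$ and $\alpha-\beta\in\ZZ$ cut the plane.
We divide $\Pi$ into three tetrahedra
\[
	\Pi_-=\Pi\cap\{c\le\beta\},\qquad
	\Pi_0=\Pi\cap\{\beta\le c\le\alpha\},\qquad
	\Pi_+=\Pi\cap\{\alpha\le c\}.
\]
The involution $\iota$ preserves $\Pi$ and exchanges $\Pi_-$ with $\Pi_+$.

Call a set $Y$ \emph{absorbing} if $TY=Y$ and all orbits enter $Y$ in uniformly bounded time.
If such a set exists, then $T^nI=Y$ for large $n$, and $T$ is of finite type.
The next two lemmas are the stopping rule and the move of the induction.

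\begin{lemma}\label{hole}
	Every parameter in $\Pi_0$ is of finite type.
\end{lemma}

\begin{proof}
	Represent the circle by $[c-1,c)$.
	Since $\beta\le c\le\alpha$, the map becomes $Ty=y+\beta$ for $y<0$ and $Ty=y-(1-\alpha)$ for $y\ge0$, with no reduction modulo~$1$.
	It exchanges the two pieces of $J=[\alpha-1,0)\cup[0,\beta)$, so $TJ=J$.
	A point outside $J$ is either fixed, or moves towards $J$ by steps of size $\beta$ or $1-\alpha$, which are too short to jump over $J$.
	Hence the union of $J$ and the set of fixed points is absorbing.
\end{proof}

\begin{lemma}\label{move}
	If $\theta\in X\cap\Pi$ and $c<\beta$, then
	\[
		F(\theta)=\Bigl(\frac{1-\alpha}{\beta},\frac{1-\beta}{\beta},\frac c\beta\Bigr)\in X.
	\]
\end{lemma}

\begin{proof}
	Outside $J=[0,\beta)$ the map $T$ is the rotation by $\beta$, so all orbits enter $J$, and return to it, in bounded time.
	For $y\in J$, let $y_1=y+\alpha$ if $y<c$ and $y_1=y+\beta$ otherwise.
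	Then $y_1\in[\beta,1+\beta)$, and the orbit continues by adding $\beta$ until it lies in $[1,1+\beta)=J+1$.
	Thus the first return map $S\colon J\to J$ satisfies $Sy\equiv y_1-1\pmod\beta$.
	After rescaling $J$ to unit length, $S$ is the double rotation with parameter $\bigl(\frac{\alpha-1}\beta,\frac{\beta-1}\beta,\frac c\beta\bigr)$, which lies in the $\Gamma$-orbit of $F(\theta)$.

	Suppose that $F(\theta)\notin X$.
	By Lemma~\ref{symmetry}, $S$ is of finite type, so for some $n$ the set $Z=S^nJ$ satisfies $SZ=Z$.
	All $T$-orbits enter $Z$ in bounded time.
	The set $Y=\bigcup_{i\ge0}T^iZ$ satisfies $TY=Y$, because $Z=SZ\subset TY$.
	So $Y$ is absorbing, which contradicts $\theta\in X$.
\end{proof}

\section{The cells of the induction}

\subsection{Definition of the cells}
The map $F$ is a bijection from $\Pi_-\cap\{\beta>0\}$ onto the wedge $W=\{(u,v,w):0\le u\le v,\ 0\le w\le1\}$, with inverse
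\[
	G(u,v,w)=\frac{(1+v-u,\;1,\;w)}{1+v}.
\]
Note that $W$ is a union of tiles $\gamma\Pi$.

\begin{definition}
	The \emph{branches} are the maps $\Pi\to\Pi$ belonging to $\Phi=\Phi_-\cup\Phi_+$, where
	\[
		\Phi_-=\{G\circ\gamma:\gamma\in\Gamma,\ \gamma\Pi\subset W\},\qquad
		\Phi_+=\{\iota\circ\varphi:\varphi\in\Phi_-\}.
	\]
	Let $\Phi^k$ be the set of compositions of $k$ branches, with $\Phi^0=\{\mathrm{id}\}$.
	A \emph{cell of generation $k$} is a set $\psi(\Pi)$ with $\psi\in\Phi^k$.
	Its \emph{children} are the cells $\psi\circ\varphi(\Pi)$ with $\varphi\in\Phi$.
\end{definition}

Let $\theta\in X\cap\Pi$.
By Lemma~\ref{hole}, either $\theta$ or $\iota\theta$ satisfies $c<\beta$.
Lemmas~\ref{symmetry} and~\ref{move} then show that $\theta\in\varphi(X\cap\Pi)$ for some branch $\varphi$.
Iterating, we get
\begin{equation}\label{cover}
	X\cap\Pi\subset\bigcup_{\psi\in\Phi^k}\psi(\Pi)\qquad\text{for all }k\ge0.
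\end{equation}

\subsection{Volumes and denominators}
In the homogeneous coordinates $(\alpha,\beta,c,1)$, the maps $G$, $\iota$ and $\gamma\in\Gamma$ are given by matrices in $\GL_4(\ZZ)$ whose third column is $(0,0,\pm1,0)^{\mathsf T}$.
Such matrices form a group.
Writing $p=(\alpha,\beta)$, every $\psi\in\Phi^k$ therefore has the form
\[
	\psi(p,c)=\frac{\bigl(a(p),\;b(p),\;e(p)\pm c\bigr)}{q(p)},
\]
where $a,b,e,q$ are affine functions with integer coefficients, and the coefficients of $a,b,q$ form a matrix of determinant $\pm1$.
The \emph{denominator} $q$ is positive on $B$, since this is true for each branch.
So $\psi$ maps segments in $\Pi$ to segments, and the cell $\psi(\Pi)$ is a convex polyhedron with five faces.
We attach to it the positive integers
\begin{gather*}
	q_-=q(1,1),\qquad q_0=q(1,0),\qquad q_+=q(0,0),\\
	m=\min(q_-,q_0,q_+),\qquad N=\max(q_-,q_0,q_+).
\end{gather*}

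The projection of the cell to the $(\alpha,\beta)$-plane is a triangle, which we call its \emph{base}.
Its vertices are the values of $(a/q,b/q)$ at the vertices of $B$.
The determinant formula for the area of a triangle shows that it has area
\[
	A=\frac1{2q_-q_0q_+}.
\]
The tetrahedra $\Pi_-$, $\Pi_0$, $\Pi_+$ all project onto $B$, and they contain the vertical edges of $\Pi$ over $(1,1)$, $(1,0)$, $(0,0)$, respectively.
Hence, for $i\in\{-,0,+\}$, the tetrahedron $\psi(\Pi_i)$ projects onto the base and has a vertical edge of length $1/q_i$.
Its volume is thus $A/(3q_i)$.
The volume $V$ of the cell therefore satisfies
\begin{equation}\label{volume}
	V=\frac A3\Bigl(\frac1{q_-}+\frac1{q_0}+\frac1{q_+}\Bigr),
	\qquad\text{and so}\qquad
	\frac1{2N^4}\le V\le\frac Am.
\end{equation}

In the next two lemmas we fix a cell $\psi(\Pi)$ and write $m',N',A',V'$ for the quantities attached to a child $\psi\circ\varphi(\Pi)$.

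\begin{lemma}\label{growth}
	Every child satisfies $1\le N'-N\le m'$.
\end{lemma}

\begin{proof}
	Replacing $\psi$ by $\psi\circ\iota$ exchanges $q_-$ with $q_+$ and preserves $q_0$, so it is enough to treat $\varphi=G\circ\gamma$.
	From the identity
	\[
		(1+v-u,\,1,\,1+v)=(1,1,1)+(v-u)(1,0,1)+u\,(0,0,1)
	\]
	we see that the denominator of $\psi\circ G$ is
	\[
		Q(u,v)=q_-+(v-u)\,q_0+u\,q_+.
	\]
	The numbers $m'$ and $N'$ are the least and the greatest value of $Q$ at the vertices of the base of the tile $\gamma\Pi$.
	Up to sign, the sides of this triangle are the vectors $(1,0)$, $(0,1)$ and $(1,1)$, along which $Q$ changes by $q_+-q_0$, $q_0$ and $q_+$.
	These numbers are at most $N$ in absolute value, so $N'-m'\le N$.

	At the three vertices, $u$ and $v-u$ are non-negative integers, and neither of them vanishes at all three.
	Hence $N'\ge q_-+\max(q_0,q_+)\ge N+1$.
\end{proof}

\subsection{Proof of the main result}
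We can now compare the weight of a cell with the weights of its children.

\begin{lemma}\label{weight}
	Summing over the children of any cell, we have
	\[
		\sum V'(N')^{1/6}\le VN^{1/6}.
	\]
\end{lemma}

\begin{proof}
	The tiles in $W$ have disjoint interiors, and so do their bases.
	The maps $G$, $\iota$, $\psi$ are injective, as are the maps they induce on the first two coordinates.
	Hence the children coming from $\Phi_-$ lie in $\psi(\Pi_-)$ without overlapping, and their bases lie in the base of the parent without overlapping.
	The same holds for $\Phi_+$ and $\psi(\Pi_+)$.
	Since $\psi(\Pi_0)$ has volume $A/(3q_0)\ge A/(3N)$, we obtain
	\[
		\sum V'\le V-\frac A{3N}\qquad\text{and}\qquad\sum A'\le2A.
	\]
	By Lemma~\ref{growth} and~\eqref{volume}, each child satisfies $V'(N'-N)\le V'm'\le A'$.
	The inequality $t^{1/6}\le1+(t-1)/6$ now gives
	\[
		\sum V'\Bigl(\frac{N'}N\Bigr)^{1/6}
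		\le\sum V'+\frac1{6N}\sum V'(N'-N)
		\le V-\frac A{3N}+\frac{2A}{6N}=V.\qedhere
	\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
	The cell $\Pi$ has $V=1/2$ and $N=1$.
	By Lemmas~\ref{growth} and~\ref{weight}, every cell of generation $k$ has $N>k$, and the sum of $VN^{1/6}$ over these cells is at most $1/2$.

	Cover each of these cells by those cubes of a grid of mesh $r=N^{-4}$ which meet it.
	At most $Vr^{-3}$ of the cubes are contained in the cell.
	The others meet one of its five faces.
	The faces are plane polygons inside the unit cube, so there are at most $Cr^{-2}$ such cubes, where $C$ is an absolute constant.
	As $r\le2V$ by~\eqref{volume}, we have used at most $(1+2C)Vr^{-3}$ cubes in all.
	For $s=3-\frac1{24}$, the $s$-th powers of their side lengths add up to at most
	\[
		(1+2C)\,Vr^{-1/24}=(1+2C)\,VN^{1/6}.
	\]
	By~\eqref{cover}, for every $k\ge1$ we have covered $X\cap\Pi$ by countably many cubes with side lengths $r_j\le k^{-4}$ and $\sum_jr_j^s\le(1+2C)/2$.
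	Hence $X\cap\Pi$ has finite $s$-dimensional Hausdorff measure.
	By Lemma~\ref{symmetry}, $X$ is a countable union of isometric copies of $X\cap\Pi$, so $\dim_HX\le s$.
\end{proof}

\section{Open questions}

\subsection{The value of the dimension}
We made no attempt to optimize the constant $\frac1{24}$, and the final covering ignores the shape of the cells.
For the Bruin--Troubetzkoy family, the Hausdorff dimension equals the affinity dimension~\cite{ArHS}.
Does the analogous formula hold for $X$?

\subsection{More intervals}
Lemma~\ref{weight} works because the proportion of a cell removed at one step is at least a fixed multiple of the average relative growth of $N$.
Is there an induction with this property for ITMs on any number of intervals?

\end{document}
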